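# How much elliptic flow can N atoms make? Bounding collective behavior in expanding ultracold gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The elliptic flow of a cloud released from a deformed trap is used to judge whether a few atoms behave as a fluid. This presumes that ideal hydrodynamics is an upper limit, and that a gas near this limit is near equilibrium. We derive both statements from the many-body Schrödinger equation, for scale-invariant gases with any particle number, temperature and trap deformation. The flow, measured by the ratio of root-mean-square widths, cannot exceed that of an ideal fluid built on the static equation of state of the same $N$ atoms. The shortfall bounds the energy lost to heat. For weak deformations we also obtain a bound for arbitrary interactions, which sets a minimum system size for reaching the hydrodynamic response. Finally, we show that the $1/N$ law proposed for free fermions holds on average, compute its coefficient, and prove that it fails without averaging.

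## 1 Introduction

Fluid-like motion appears in systems far smaller than those for which hydrodynamics was devised. Its usual signature is elliptic flow, the faster expansion of a deformed system along its short axis [1]. The effect is seen in nuclear collisions and in strongly interacting Fermi gases [2], and it persists in collisions that produce only tens of hadrons [3].

Floerchinger, Giacalone, Heyen and Tharwat [4] proposed to follow its emergence atom by atom, through the ratio $v_2/\varepsilon_2$ of flow to trap deformation. Their method rests on two reference curves. One is the free Fermi gas, for which they observed numerically that $|v_2|\propto1/N$. The other is the hydrodynamic limit, sketched as the maximum that an interacting gas approaches. For interacting gases they gave qualitative expectations only.

Brandstetter *et al.* [5] have since observed interaction-driven elliptic flow with as few as six atoms. The theory now includes fluid dynamics with second-order corrections [6] and few-body methods, reviewed in [7]. For scale-invariant gases, symmetry fixes the mean-square radius [8, 9] and implies that the aspect ratio saturates [10], but it does not give the saturation value. That value is known for self-similar solutions of the Euler equations [11, 12]. Treating ideal flow as an upper limit is common practice [13], yet we know of no derivation of such a limit for $N$ interacting quantum particles.

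Our main result, Eq. (16), is this derivation. It uses the variables in which Refs. [11, 12] integrate the Euler equations. We show that their conserved Ermakov integral becomes an inequality for the exact dynamics, with no assumption about collision rates or local equilibrium.

Section 2 defines the equation of state of a finite cloud. Section 3 proves the bound and interprets the distance from it. Section 4 treats the dependence on particle number, for free and interacting gases, and Section 5 discusses what remains open.

## 2 Elliptic flow as a conversion of stored energy

### 2.1 Principles of scale-invariant dynamics

We set $\hbar=m=k_B=1$ and consider $N$ atoms of any statistics in a plane. Their free-space Hamiltonian $H$ is invariant under translations and rotations. Let $X=\sum_ix_i^2$ and $Y=\sum_iy_i^2$. The gas is prepared in the Gibbs state $\rho_0$ of $H+\frac12(\omega_x^2X+\omega_y^2Y)$ at temperature $T$, or in a ground state if $T=0$. As in [4],
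$$
\lambda=\frac{\omega_y}{\omega_x}<1,\qquad \varepsilon_2=\frac{1-\lambda}{1+\lambda}.\tag{1}
$$
At $t=0$ the trap is removed while the interactions stay on. The energy $E=\langle H\rangle$ and the von Neumann entropy $S_0$ are then conserved.

We need two further properties of $H$. The first is *locality*. For a fixed real quadratic function $\chi$ of the positions, $e^{i\chi}\mathbf p_ie^{-i\chi}=\mathbf p_i-\nabla_i\chi$, and hence
$$
\mathrm{tr}\left[e^{-i\chi}\rho\,e^{i\chi}H\right]=\langle H\rangle-\frac{d\langle\chi\rangle}{dt}+\frac12\Big\langle\sum_i|\nabla_i\chi|^2\Big\rangle .\tag{2}
$$
This holds for every position-dependent interaction, including zero-range ones.

The second is *scale invariance*: $H\ge0$, and dilating a state by a factor $c$ divides its energy by $c^2$. This is exact for ideal gases, for repulsive inverse-square potentials and, in three dimensions, for the unitary Fermi gas. It holds approximately for the weakly interacting planar Bose gas. Write $a^2=\langle X\rangle$, $b^2=\langle Y\rangle$ and $R^2=a^2+b^2$, with a subscript $0$ for initial values. The virial identities [8, 9] give
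$$
R^2(t)=R_0^2+2Et^2,\qquad 2E=\omega_x^2a_0^2+\omega_y^2b_0^2 .\tag{3}
$$
The whole expansion therefore fits into the range $0\le s<\pi/2$ of the variable
$$
s=\arctan\frac{\sqrt{2E}\,t}{R_0},\qquad \frac{ds}{dt}=\frac{\sqrt{2E}\,R_0}{R^2}.\tag{4}
$$

### 2.2 Measuring the shape of the cloud

We describe the shape by an angle $\psi$,
$$
a=R\cos\Big(\frac\pi4-\frac\psi2\Big),\qquad b=R\sin\Big(\frac\pi4-\frac\psi2\Big),\tag{5}
$$
so that $a^2-b^2=R^2\sin\psi$ and $2ab=R^2\cos\psi$. Our measure of elliptic flow is
$$
\bar v_2=\lim_{t\to\infty}\frac{a-b}{a+b}=\tan\frac{\psi_\infty}{2}.\tag{6}
$$
It is equivalent to the ratio of widths reported in [5]. It equals the coefficient $v_2=\langle\cos2\phi_p\rangle$ of [4] whenever the final distribution is a stretched copy of an isotropic one, as for a single atom or a self-similar flow. In general the two differ, and we keep the symbols distinct.

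### 2.3 Quantifying the cost of a deformation

Define the least energy compatible with given widths and with the initial entropy,
$$
U(a,b)=\inf\left\{\mathrm{tr}\,\rho H\;:\;\mathrm{tr}\,\rho X=a^2,\ \ \mathrm{tr}\,\rho Y=b^2,\ \ S(\rho)\ge S_0\right\}.\tag{7}
$$
This is the equation of state of the $N$-atom cloud. It has three properties.

First, $\rho_0$ minimizes the free energy in its trap. Comparing it with any state admitted in Eq. (7) gives
$$
U(a,b)\ge E-\tfrac12\omega_x^2(a^2-a_0^2)-\tfrac12\omega_y^2(b^2-b_0^2),\tag{8}
$$
with equality at $(a_0,b_0)$.

Second, dilations and rotations preserve entropy, so
$$
U(a,b)=\frac{W(\psi)}{R^2},\qquad W(-\psi)=W(\psi).\tag{9}
$$
The initial value of $W$ is $W_0=R_0^2E$.

Third, mixing states is linear in the energy and in $(a^2,b^2)$, while the entropy is concave. Hence $U$ is convex in $(a^2,b^2)$, and $W$ is convex in $\sin\psi$.

On the circle $R=R_0$, Eq. (8) shows that $W(\psi)>W_0$ for all $\psi<\psi(0)$. Since $W$ is even, $\psi(0)=-\psi_0$ with $\psi_0\ge0$. By convexity, $W\le W_0$ precisely on the interval $[-\psi_0,\psi_0]$.

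No dynamics is needed to find $W$ on this interval. By the argument behind Eq. (8), every trapped equilibrium state with entropy $S_0$ attains the infimum in Eq. (7). For such a state, Eq. (3) gives
$$
W=\tfrac12(a^2+b^2)(\omega_x^2a^2+\omega_y^2b^2),\tag{10}
$$
where the frequencies are now those of its own trap. Deforming the trap from $\lambda$ to $1/\lambda$ at fixed entropy sweeps the interval, with mixtures of ground states bridging any level crossing at $T=0$. Thus $W$ can be read from images of trapped clouds.

## 3 Bounding elliptic flow in expanding cold gases

### 3.1 A bound from few to many particles

At a given time, apply Eq. (2) with $\chi=(\dot a/2a)X+(\dot b/2b)Y$, treating the two coefficients as constants. The state $\tilde\rho=e^{-i\chi}\rho(t)e^{i\chi}$ is the cloud with its linear flow removed. It has the same widths and entropy as $\rho(t)$, and its energy is $E-\frac12(\dot a^2+\dot b^2)$. It is admitted in Eq. (7), so
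$$
Q\equiv E-\tfrac12(\dot a^2+\dot b^2)-U(a,b)\ \ge\ 0 .\tag{11}
$$
We call $Q$ the heat. It comprises every excitation other than the linear flow.

Next, split the flow energy as $\frac12(\dot a^2+\dot b^2)=\frac12\dot R^2+K$, where $K=R^2\dot\psi^2/8$ belongs to the change of shape. Equation (3) gives $E-\frac12\dot R^2=W_0/R^2$, and therefore
$$
K+Q=\frac{W_0}{R^2}\,k(\psi),\qquad k(\psi)=1-\frac{W(\psi)}{W_0}.\tag{12}
$$
The energy released as the cloud becomes rounder is shared between elliptic flow and heat. Both shares are non-negative, so $|\psi|\le\psi_0$ at all times.

Let $h=Q/(K+Q)\in[0,1]$ be the share of heat, with $h=1$ where $k=0$. By Eq. (4), $K=(W_0/4R^2)(d\psi/ds)^2$. We arrive at the exact relation
$$
\Big(\frac{d\psi}{ds}\Big)^2=4\,k(\psi)\,(1-h).\tag{13}
$$
In particular $|d\psi/ds|\le2$, so the limit in Eq. (6) exists.

If $k(0)=0$, then $k$ vanishes on the whole interval and the shape never changes. We exclude this trivial case. Convexity then gives $k(\psi)\ge k(0)\,(1-|\sin\psi|/\sin\psi_0)$, so
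$$
\Theta(\psi)=\int_{-\psi_0}^{\psi}\frac{d\psi'}{2\sqrt{1-W(\psi')/W_0}}\tag{14}
$$
is finite, continuous and strictly increasing on $[-\psi_0,\psi_0]$. Wherever $|\psi|<\psi_0$, Eq. (13) yields
$$
\Big|\frac{d}{ds}\Theta(\psi(s))\Big|=\sqrt{1-h}\ \le\ 1 .\tag{15}
$$
Visits to the endpoints do not affect the conclusion. Any passage between two values of $\psi$ contains a time interval that joins these values and stays strictly between them, and Eq. (15) applies there. Hence $\Theta(\psi(s))$ is Lipschitz with constant one. It vanishes at $s=0$, which proves our main result:
$$
\boxed{\ \Theta(\psi(t))\le s(t)\quad\text{for all }t\ge0,\qquad\text{and}\qquad \bar v_2\le\tan\frac{\psi_*}{2}\ }\tag{16}
$$
Here $\psi_*$ is the largest angle in $[-\psi_0,\psi_0]$ with $\Theta(\psi_*)\le\pi/2$. The result holds for every scale-invariant $H$ and all $N$, $T$ and $\lambda$.

The limiting trajectory $\Theta(\psi)=s$ follows from the Lagrangian $\frac12(\dot a^2+\dot b^2)-U(a,b)$. It is the isentropic flow, with a linear velocity field, of an ideal fluid that has the equation of state of the $N$ atoms. No gas inverts its shape faster than this fluid. If the fluid completes the inversion before $s=\pi/2$, the bound is its turning point, $\psi_*=\psi_0$.

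The bound is attained for $N=1$ and $T=0$. There $U=1/8a^2+1/8b^2$, so $W\propto\cos^{-2}\psi$, and the limiting trajectory is $\sin\psi=-\sin\psi_0\cos2s$. This gives $\bar v_2=(1-\sqrt\lambda)/(1+\sqrt\lambda)$, the exact one-atom result of [4].

The proof also covers cigar-shaped traps in three dimensions, and hence the unitary Fermi gas. One takes $X=\sum_i(x_i^2+y_i^2)$ and $Y=\sum_iz_i^2$. The function $W$ is no longer even, but by Eq. (8) and convexity the set $W\le W_0$ is still an interval beginning at $\psi(0)$. This interval replaces $[-\psi_0,\psi_0]$.

### 3.2 The limit of high particle number

For a macroscopic planar gas, $W$ is universal. In local equilibrium, scale invariance makes the energy density equal to $n^2$ times a function of the entropy per particle, where $n$ is the density. Stretching the cloud by factors $\alpha_x$ and $\alpha_y$ at fixed entropy then divides its energy by $\alpha_x\alpha_y$. In kinetic theory the same is achieved by the map $(x,y,\mathbf p)\to(\alpha_xx,\alpha_yy,\mathbf p/\sqrt{\alpha_x\alpha_y})$, which preserves phase-space volume and thus entropy.

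In both cases $U\propto1/ab$, so $W\propto1/\cos\psi$. Equation (8) then requires $\omega_xa_0=\omega_yb_0$, that is, $\tan(\psi_0/2)=\varepsilon_2$. With $q=\tan(\psi/2)$, the bound becomes $\bar v_2\le v_{\rm E}$, where
$$
\int_{-\varepsilon_2}^{v_{\rm E}}\frac{dq}{1+q^2}\sqrt{\frac{(1+\varepsilon_2^2)(1-q^2)}{\varepsilon_2^2-q^2}}=\frac{\pi}{\sqrt2}.\tag{17}
$$
A solution $v_{\rm E}<\varepsilon_2$ exists because $k$ is smaller here than for one atom with the same $\psi_0$, so that $\Theta(\psi_0)>\pi/2$. The value $v_{\rm E}$ is attained by the self-similar Euler flow, the planar version of the solution in [11, 12]. Its limits are
$$
\lim_{\varepsilon_2\to0}\frac{v_{\rm E}}{\varepsilon_2}=-\cos\frac{\pi}{\sqrt2}\simeq0.6057,\qquad \lim_{\varepsilon_2\to1}v_{\rm E}=1 .\tag{18}
$$
The reference value $0.45$ of [4] was extracted from a three-dimensional cloud at a finite time, and is a different quantity.

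The dynamics entered Section 3.1 only through energy conservation, Eq. (3), and $S(t)\ge S_0$. These also hold for the Boltzmann equation with any elastic cross section. They hold as well for the Navier–Stokes equations of a scale-invariant fluid, with any shear viscosity and heat conductivity and zero bulk viscosity. We assume finite second moments and no flux at infinity. Every such solution released from equilibrium obeys $\bar v_2\le v_{\rm E}$, at any Knudsen number and any deformation.

### 3.3 What the distance from the bound measures

From a measured flow, define
$$
\Phi=\frac2\pi\,\Theta(\psi_\infty)\in[0,1].\tag{19}
$$
Let $\langle\cdot\rangle_s$ be the average over $0<s<\pi/2$. Integrating Eq. (15) gives $\Phi\le\langle\sqrt{1-h}\rangle_s$, with equality if the aspect ratio grows monotonically. Since $1-\langle h\rangle_s\le\langle\sqrt{1-h}\rangle_s\le\sqrt{1-\langle h\rangle_s}$, we obtain
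$$
1-\Phi\ \le\ \langle h\rangle_s\ \le\ 1-\Phi^2 .\tag{20}
$$
The upper bound always holds, and the lower bound holds for monotonic inversion. In that case the final aspect ratio and static data fix the average share of heat within a factor of two.

The heat is also a distance between many-body states. For $T>0$, let $\rho_{\rm eq}$ be the trapped Gibbs state with the instantaneous widths and entropy $S_0$, and let $T'$ be its temperature. The states $\tilde\rho$ and $\rho_{\rm eq}$ have equal entropy and equal trap energy, so their free energies differ by $Q$. Thus $Q=T'S(\tilde\rho\|\rho_{\rm eq})$, where $S(\cdot\|\cdot)$ is the relative entropy, the usual measure of closeness in hydrodynamic limits [14]. If $\Phi=1$, the cloud is therefore an equilibrium state carried by a linear flow throughout the expansion.

This justifies the diagnostic of [4] and separates it into two conditions. The static one is $W\propto1/\cos\psi$, and the dynamical one is $\Phi\simeq1$. A single atom satisfies only the second. A collisionless classical gas satisfies only the first: it has $\psi_\infty=0$, which gives $\Phi=1/\sqrt2$ at weak deformation.

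## 4 Qualifying collectivity at finite particle number

### 4.1 Non-interacting Fermi gas

Here we use the original observable $v_2=\langle\cos2\phi_p\rangle$. Let $c_{nm}$ be its value in the oscillator state of energy $E_{nm}$. One atom at inverse temperature $\beta$ has a Gaussian momentum distribution with variances $t_j/2$, where $t_j=\omega_j\coth(\beta\omega_j/2)$. Therefore
$$
F(\beta)\equiv\sum_{n,m}c_{nm}e^{-\beta E_{nm}}=z(\beta)\,\frac{\sqrt{t_x}-\sqrt{t_y}}{\sqrt{t_x}+\sqrt{t_y}},\qquad z(\beta)=\frac{1}{4\sinh\frac{\beta\omega_x}{2}\sinh\frac{\beta\omega_y}{2}} .\tag{21}
$$

For spin-polarized fermions at $T=0$, the product $Nv_2$ is the sum of $c_{nm}$ over $E_{nm}\le E_F$. We average over the Fermi energy by $[G]_\sigma=\sigma\int_0^\infty G\,e^{-\sigma E_F}dE_F$. Then $[N]_\sigma=z(\sigma)$ and $[Nv_2]_\sigma=F(\sigma)$, and large particle numbers correspond to $\sigma\to0$. The expansion $t_j=(2/\beta)(1+\beta^2\omega_j^2/12+\dots)$ gives
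$$
\lim_{\sigma\to0}\,[Nv_2]_\sigma=\frac{1-\lambda^2}{48\lambda}=\frac{\varepsilon_2}{12(1-\varepsilon_2^2)} .\tag{22}
$$
This establishes the $1/N$ law on average and fixes its coefficient.

Without averaging, the law fails. Appendix A shows that $[(Nv_2)^2]_\sigma\to\infty$ for every irrational $\lambda$, so no bound $|v_2|\le{\rm const}/N$ holds. If $\lambda$ is badly approximable, for example a quadratic irrational, then
$$
C_1\ln[N]_\sigma\ \le\ [(Nv_2)^2]_\sigma\ \le\ C_2\ln[N]_\sigma\tag{23}
$$
for small $\sigma$, with positive constants depending on $\lambda$. In this mean-square sense the baseline is $\sqrt{\ln N}/N$. The growth is a shell effect. Similar arithmetic fluctuations are known for lattice points in a right triangle [15] and for oscillator shell energies [16].

### 4.2 Interacting gases, arbitrary deformation

At finite $N$, flow driven by interactions is always accompanied by heat. The reason is that the center of mass decouples in a harmonic trap [17] and expands freely. Let $X_c=(\sum_ix_i)^2/N$ and $a_c^2=\langle X_c\rangle$, and define $Y_c$ and $b_c$ likewise. Then
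$$
a_c^2=\frac{1+\omega_x^2t^2}{2\omega_x\tau_x},\qquad b_c^2=\frac{1+\omega_y^2t^2}{2\omega_y\tau_y},\qquad \tau_j=\tanh\frac{\omega_j}{2T}.\tag{24}
$$

Add $\gamma X_c/2$ to the phase $\chi$ of Section 3.1. This leaves the widths and the entropy unchanged. By Eq. (2), it changes the energy of $\tilde\rho$ by $-\gamma a_c^2(\dot a_c/a_c-\dot a/a)+\gamma^2a_c^2/2$. Minimizing over $\gamma$, and doing the same along $y$, sharpens Eq. (11) to
$$
2Q\ \ge\ a_c^2\Big(\frac{d}{dt}\ln\frac{a}{a_c}\Big)^2+b_c^2\Big(\frac{d}{dt}\ln\frac{b}{b_c}\Big)^2 .\tag{25}
$$

Put $\ell=\ln(a/a_c)-\ln(b/b_c)$. Its total change during the expansion is
$$
\Lambda=\ln\frac{\lambda\,(a/b)_\infty}{(a/b)_0}.
$$
This vanishes for every non-interacting gas, so it isolates the effect of interactions. Equation (25) implies $\dot\ell^2\le2Q(a_c^{-2}+b_c^{-2})$. The Cauchy–Schwarz inequality in time and Eq. (24) then give
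$$
\Lambda^2\le2\pi(\tau_x+\tau_y)\int_0^\infty Q\,dt .
$$
From Eqs. (4) and (12), and $k(\psi)\le k(0)$, we also have $\int_0^\infty Q\,dt\le\frac\pi4\sqrt{2W_0}\,k(0)\langle h\rangle_s$. Combining these with Eq. (20),
$$
1-\Phi^2\ \ge\ \langle h\rangle_s\ \ge\ \frac{2\Lambda^2}{\pi^2\,k(0)\,(\tau_x+\tau_y)\sqrt{2W_0}} .\tag{26}
$$
A finite system can have $\Phi=1$ only if $\Lambda=0$. At fixed $\lambda$, the factor $(\tau_x+\tau_y)\sqrt{2W_0}$ grows as $N$ for a dilute classical gas and as $N^{3/2}$ for a degenerate planar Fermi gas. The ideal fluid cannot be approached faster than the inverse of these powers.

### 4.3 Interacting gases, weak deformation

For $\varepsilon_2\to0$ at fixed $N$ and $T$, we can drop scale invariance by changing the protocol. The trap is suddenly made round, with the mean frequency $\omega$, and the cloud is imaged after a quarter period with the interactions on. We now take $\bar v_2=(a-b)/(a+b)$ at that moment. For a scale-invariant gas this agrees with Eq. (6), because free expansion for a time $t$ equals evolution in the round trap up to the phase $s=\arctan\omega t$, apart from a dilation and a position-dependent phase [8, 9].

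Set $\omega=1$, so that the initial perturbation is $\varepsilon_2(X-Y)$. Let $E_n$ and $p_n$ be the levels and populations in the round trap. At $T=0$ we assume a non-degenerate ground state. First-order perturbation theory gives
$$
\langle X-Y\rangle(s)=-\varepsilon_2\sum_{m,n}|\langle m|X-Y|n\rangle|^2\,\frac{p_n-p_m}{E_m-E_n}\,\cos\Omega_{mn}s ,\tag{27}
$$
where $\Omega_{mn}=|E_m-E_n|$ and the fraction means $p_n/T$ for equal energies. The weights are non-negative. Their sum with a factor $\Omega_{mn}^2$ is the double commutator $\langle[X-Y,[H,X-Y]]\rangle=4R^2$. Normalize them to a probability distribution $\nu$. Since $(a-b)/(a+b)\simeq\langle X-Y\rangle/2R^2$,
$$
\frac{\bar v_2}{\varepsilon_2}=\frac{2\langle g(\Omega^2)\rangle_\nu}{\langle\Omega^2\rangle_\nu},\qquad \frac{\varepsilon_0}{\varepsilon_2}=\frac{2}{\langle\Omega^2\rangle_\nu},\qquad g(u)=-\cos\frac{\pi\sqrt u}{2},\tag{28}
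$$
where $\varepsilon_0=(b_0-a_0)/(b_0+a_0)$ is the deformation of the trapped cloud. One atom in its ground state has $\Omega=2$ and response $1/2$. An ideal fluid has $\Omega=\sqrt2$ [18] and response $0.6057$.

We now bound Eq. (28) using moments of $\nu$, a classical strategy for correlation functions [19]. The function $2g(\Omega^2)/\Omega^2$ has its maximum, $0.6333$, at $\Omega\simeq1.565$. This is the first positive root of $\tan(\pi\Omega/2)=-4/(\pi\Omega)$. The center of mass and the relative motion contribute additively to Eq. (27). The center of mass supplies the fraction
$$
w=\frac{\langle X_c+Y_c\rangle}{R^2}=\frac{\coth(\omega/2T)}{\omega R^2}
$$
of the sum rule, all of it at $\Omega=2$. Its zero-frequency weight at $T>0$ only lowers the flow. Hence, for any local interaction with the symmetries of Section 2.1,
$$
\frac{\bar v_2}{\varepsilon_2}\ \le\ \frac w2+0.6333\,(1-w).\tag{29}
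$$

No such gas exceeds the Euler response by more than $4.6\%$, and reaching that response requires $w<0.21$. The derivation is unchanged for a spherical trap deformed in the $(x,y)$ plane. For a scale-invariant ground state in $D$ dimensions, the virial theorem gives $w=D\omega/2E_{\rm tot}$, with $E_{\rm tot}$ the energy in the trap. The Euler response thus requires $E_{\rm tot}>4.8\,\omega$ in two dimensions and $E_{\rm tot}>7.2\,\omega$ in three.

For the unitary Fermi gas, $E_{\rm tot}$ is $2\omega$ for $1+1$ atoms [20], about $5.0\,\omega$ for $2+2$, and above $8\,\omega$ for $3+3$ [21]. A balanced unitary cluster in its ground state therefore needs at least six atoms to reach the hydrodynamic value. The pair can be solved exactly. Its relative motion is excited from energy $1/2$ to the $d$-wave levels $7/2+2n$, so $\Omega=3+2n$ and $g=0$. Only the center of mass contributes, and $\bar v_2/\varepsilon_2=3/8$, which is below the non-interacting value.

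More static information narrows the range. On $[0,4]$ the function $g$ is increasing and concave, with $g(4)=1$ and $g'(4)=0$. Continuing it by the constant $1$ gives a concave majorant on $[0,\infty)$. For $u\ge4$ we also have $|g'|\le\pi/8$. Let $\Omega_1\le2$ be the lowest frequency in $\nu$, and let $\bar\Omega^2=\langle\Omega^2\rangle_\nu=2\varepsilon_2/\varepsilon_0$. For $\bar\Omega\le2$, the slope bound and Jensen's inequality give
$$
g(\Omega_1^2)-\frac\pi8\left(\bar\Omega^2-\Omega_1^2\right)\ \le\ \frac{\bar v_2}{\varepsilon_0}\ \le\ g(\bar\Omega^2).\tag{30}
$$
This supplies a sufficient criterion. If a ground state has the aspect ratio of its trap and a quadrupole gap near $\sqrt2\,\omega$, its flow is near the Euler value.

Suppose, finally, that $\varepsilon_0=\varepsilon_2$, so that $\bar\Omega^2=2$. The tangent to $g$ at $u=2$ lies above $g$ everywhere, and exceeds it by $0.489$ at $u=4$. The center of mass places a weight $w/2$ there, so
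$$
\frac{\bar v_2}{\varepsilon_2}\le-\cos\frac{\pi}{\sqrt2}-0.244\,w .\tag{31}
$$
A scale-invariant planar cloud with this static shape can come within one percent of the Euler flow only if $E_{\rm tot}>40\,\omega$. For comparison, $40\,\omega$ is the ground-state energy of fifteen free spin-$\frac12$ fermions.

## 5 Conclusion and outlook

For a scale-invariant gas, ideal hydrodynamics is an upper bound on elliptic flow at every particle number, once it is built on the equation of state of the same atoms. The bound is attained by one atom and by the macroscopic Euler flow. The distance from it measures heating, and the motion of the center of mass limits how small that distance can be at finite $N$. We have also replaced the numerical $1/N$ baseline by an exact mean and, for badly approximable frequency ratios, the exact order of its fluctuations.

The results have three limitations. The bounds for interacting gases concern the ratio of widths, and not the unweighted average of $\cos2\phi_p$. The thresholds on system size are necessary conditions, and we have not shown that any particular gas reaches $\Phi=1$ as $N\to\infty$. The strongly interacting planar Fermi gas of [5] is not scale invariant, so Eq. (16) does not apply to its free expansion. Equations (28)–(31) do apply to it with the round-trap protocol.

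Two extensions seem natural. The derivation of Eq. (13) also holds for a non-equilibrium state released from rest, provided $W_0$ stands for $R_0^2E$. It could thus be used to study flow without prior thermalization. It would also be useful to find a nonlinear bound for higher harmonics, which have recently been measured in a unitary Fermi gas [22].

## A Fluctuations of $Nv_2$ in the free Fermi gas

Set $\omega_x=1$, and let $\|u\|$ be the distance from $u$ to the nearest integer. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $\lambda$. The number $\lambda$ is badly approximable if $\|j\lambda\|\gtrsim1/j$ for all integers $j\ge1$.

Equation (21) continues analytically to $\mathrm{Re}\,\beta>0$. There $\mathrm{Re}\,t_j>0$, so both square roots have arguments in $(-\pi/4,\pi/4)$, and $|F|\le|z|$. The Laplace transform of $Nv_2$ with respect to $E_F$ is $F(\beta)/\beta$. Parseval's identity gives
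$$
[(Nv_2)^2]_\sigma=\sigma\int_{-\infty}^{\infty}\frac{|F(\beta)|^2}{|\beta|^2}\,du,\qquad \beta=\frac\sigma2+2\pi iu .\tag{32}
$$
For $\sigma\le1$ we have $|z|^2\asymp1/(D_xD_y)$, where $D_x=\sigma^2+\|u\|^2$ and $D_y=\sigma^2+\|\lambda u\|^2$.

*Lower bound.* Let $q$ be the denominator of a continued-fraction convergent of $\lambda$, so that $\delta_q=\|q\lambda\|<1/q$. Suppose $\sigma\le c\,\delta_q$, with $c$ a small constant. On the window $|u-q|\le\sigma$,
$$
D_x\asymp\sigma^2,\qquad D_y\asymp\delta_q^2,\qquad |t_x|\gtrsim1/\sigma,\qquad |t_y|\lesssim1/\delta_q .
$$
For sufficiently small $c$ it follows that $|F|\ge|z|/2$. The window then contributes at least a constant times $(q\delta_q)^{-2}>1$ to Eq. (32).

These windows are disjoint. For irrational $\lambda$ their number diverges as $\sigma\to0$, and so does the mean square. For badly approximable $\lambda$, we have $\delta_q\gtrsim1/q$ and successive denominators have bounded ratios. The number of windows is then $\gtrsim\ln(1/\sigma)$.

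*Upper bound.* Let $\lambda$ be badly approximable. On $|u|\le1/2$ the function $F$ is bounded, by the expansion used for Eq. (22) near $\beta=0$ and by $|F|\le|z|$ elsewhere. This region contributes $O(1)$. For $|u|>1/2$, write
$$
\frac1{D_xD_y}=\frac{1}{D_x+D_y}\Big(\frac1{D_x}+\frac1{D_y}\Big).
$$
If $j$ is the integer nearest to $u$, then $\|j\lambda\|\le\|\lambda u\|+\|u\|$, and so $D_x+D_y\gtrsim\sigma^2+\|j\lambda\|^2$. The integral of $1/D_x$ over a unit interval is $\lesssim1/\sigma$. The first term therefore contributes at most a constant times
$$
\sum_{j\ge1}\frac{1}{j^2\left(\sigma^2+\|j\lambda\|^2\right)} .\tag{33}
$$
In the variable $\lambda u$, the second term gives the same sum with $1/\lambda$ in place of $\lambda$, up to $O(\sigma)$. The number $1/\lambda$ is also badly approximable.

For $J\le j<2J$, the points $j\lambda$ modulo one lie at distances $\gtrsim1/J$ from each other and from zero. This block of Eq. (33) is thus at most a constant times
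$$
\frac1{J^2}\sum_{l\ge1}\frac{1}{\sigma^2+l^2/J^2}\ \lesssim\ \min\Big(1,\frac1{J\sigma}\Big).
$$
Summing over $J=1,2,4,\dots$ gives $O(\ln(1/\sigma))$. Since $[N]_\sigma\asymp\sigma^{-2}$, Eq. (23) follows.
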